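\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Modulation spaces inherited by the canonical dual window]
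{The modulation spaces inherited by the canonical dual window of a Gabor frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the modulation spaces $V=M^{p,q}_m(\R^d)$ such that the canonical
dual window of every lattice Gabor frame with window in $V$ again lies in $V$.
For $1\le p,q\le\infty$ and the usual polynomial weights with arbitrary real
exponents, these are exactly the spaces containing $L^2$, the spaces contained
in the Feichtinger algebra, and the spaces $H^t$, $L^2_t$, and $H^t\cap L^2_t$
with $t>0$. The answer for the canonical tight window is the same. We also treat
more general weights and characterize the spaces in which the dual window obeys
a linear norm estimate. For a fixed lattice in the plane, we compute the critical
exponent $s$ for $M^p_{v_s}$ in terms of the irrationality exponent of the volume
of the lattice.
\end{abstract}

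\subjclass[2020]{Primary: 42C15. Secondary: 42B35, 46E35, 46H30.}
\keywords{Gabor frames, Modulation spaces, Dual window, Spectral invariance,
Irrationality exponent.}

\maketitle

\section{Introduction}

Decay and smoothness of a function can be measured simultaneously by the
modulation spaces $M^{p,q}_m(\R^d)$, $1\le p,q\le\infty$. A tempered distribution
belongs to $M^{p,q}_m$ if its short-time Fourier transform lies in the weighted
mixed-norm space $L^{p,q}_m(\R^{2d})$; see \cite[Chapter~11]{G}. The standard
weights are
\[
  v_s(z)=(1+|z|)^s
  \qquad\text{and}\qquad
  v_{a,b}(x,\omega)=(1+|x|)^a(1+|\omega|)^b ,
  \qquad s,a,b\in\R .
\]
Writing $M^p_m=M^{p,p}_m$, this scale contains the Feichtinger algebra $M^1$ and,
for $t>0$, the Sobolev space $H^t=M^2_{v_{0,t}}$, the weighted space
$L^2_t=M^2_{v_{t,0}}$, and their intersection $\HH^t=M^2_{v_t}$.

If a window $g$ and a lattice $\La\subset\R^{2d}$ generate a Gabor frame $(g,\La)$
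with frame operator $S$, then $S^{-1}g$ generates the canonical dual frame and
$S^{-1/2}g$ generates a Parseval frame. We call a space $V$ \emph{hereditary on
$\La$} if $S^{-1}g\in V$ for every such frame with $g\in V$, and \emph{hereditary}
if this holds for every lattice. Results of this kind are known for the Schwartz
space \cite{J}, for $M^1$ and its weighted versions \cite{GL,BCHL}, for
$M^\infty_{v_s}$ with $s>2d$ \cite{FoG}, and for Wiener amalgam spaces \cite{KO}.
They rest on variants of Wiener's lemma. The work closest to ours is that of Lee,
Philipp, and Voigtlaender \cite{LPV}, who proved that $H^1$, $L^2_1$, and $\HH^1$
are hereditary and that the same holds for $S^{-1/2}g$. Their theorem enters the
recent Balian--Low classification of Caragea and Pfander \cite{CP}, which concerns
the existence of frame windows in modulation spaces.

We are not aware of a result for any further modulation space lying neither
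inside $M^1$ nor above $L^2$, nor of a counterexample in the standard scale. Our
main theorem settles the question for this entire scale.

\begin{thm}\label{t:main}
Let $1\le p,q\le\infty$, let $m=v_s$ or $m=v_{a,b}$ with $s,a,b\in\R$, and let
$V=M^{p,q}_m(\R^d)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $V$ is hereditary.
\item[(ii)] $S^{-1/2}g\in V$ for every lattice Gabor frame with window $g\in V$.
\item[(iii)] $L^2\subset V$, or $V\subset M^1$, or $V\in\{H^t,L^2_t,\HH^t\}$ for
some $t>0$.
\end{enumerate}
If {\rm(iii)} fails, then on every lattice $\alpha\Z^d\times\beta\Z^d$ with
$\alpha\beta\in\Q\cap(0,1)$ there are frames with window $g\in V$ and bounds
arbitrarily close to $1$ such that neither $S^{-1}g$ nor $S^{-1/2}g$ lies in $V$.
\end{thm}

For instance, $M^{p,q}$ is hereditary exactly when $p=q=1$ or $p,q\ge2$. For
$s>0$, the space $M^p_{v_s}$ is hereditary exactly when $p=2$ or $s>2d/p'$, where
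$p'$ is the conjugate exponent. The theorem of \cite{LPV} is the case $t=1$ of
(iii). As there, the positive results extend to frame sequences
(Corollary~\ref{c:dual}).

The proof applies to many more weights. We call a measurable function
$m:\R^{2d}\to(0,\infty)$ a \emph{regular weight} if there is a constant $C$ such that
\[
  m(z)\le C\,m(w)
  \qquad\text{whenever}\qquad
  \tfrac12\le\frac{1+|z_i|}{1+|w_i|}\le2\quad\text{for all }i .
\]
This class contains the standard weights and their logarithmic and anisotropic
variants, and it is closed under sums, products, and real powers.

\begin{thm}\label{t:general}
Let $m$ be regular and $(p,q)\ne(2,2)$. Then $M^{p,q}_m(\R^d)$ is hereditary if
and only if $\ell^{p,q}_m(\Z^{2d})$ contains $\ell^2(\Z^{2d})$ or is a subalgebra
of the convolution algebra $\ell^1(\Z^{2d})$.
\end{thm}

\begin{thm}\label{t:linear}
Let $m$ be regular, suppose that $V=M^{p,q}_m(\R^d)$ does not contain $L^2$, and
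let $\nu\in\{-1,-\frac12\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every lattice $\La$ and all $0<A\le B$ there is $C$ such that
$\|S^\nu g\|_V\le C(1+\|g\|_V)$ whenever $g\in V$ and $(g,\La)$ is a frame with
bounds $A,B$.
\item[(ii)] $p=q=2$, and $m(z+w)\le C(1+m(z)+m(w))$ for some $C$ and all $z,w$.
\end{enumerate}
\end{thm}

One might expect the list in Theorem~\ref{t:main} to be correct for each
individual lattice of volume less than one. This is false already for $d=1$.
Recall that the \emph{irrationality exponent} $\kappa_0\in[2,\infty]$ of
$\alpha\notin\Q$ is the supremum of all $\kappa$ such that
$|\alpha-j/N|<N^{-\kappa}$ for infinitely many fractions $j/N$. It equals $2$ for
almost every $\alpha$.

\begin{thm}\label{t:irrational}
Let $\La\subset\R^2$ be a lattice whose volume is less than one and irrational,
with irrationality exponent $\kappa_0$. Let $1<p\le\infty$, $p\ne2$, and put
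\[
  s_*=\frac2{p'}-\frac{2}{\kappa_0\max\{p,p'\}} .
\]
Then $M^p_{v_s}(\R)$ is hereditary on $\La$ if $s>s_*$, and it is not if $0<s<s_*$.
\end{thm}

We do not decide the endpoint $s=s_*$. Also, for $p=q=2$ and regular weights other
than the standard ones, we characterize only the linear estimate and not
heredity itself.

Following Rieffel \cite{R}, Daubechies, Landau, and Landau \cite{DLL}, and Luef
\cite{L}, we translate the problem into one about operators commuting with the
lattice shifts. In the Hilbert space case we replace the differentiation formula
of \cite{LPV} by a product estimate of Moser type, and then use Brandenburg's
spectral radius argument \cite{B}. The use of approximation by band-limited
operators for such purposes goes back to Gr\"ochenig and Klotz \cite{GK}. For the
counterexamples we linearize the map $g\mapsto S^\nu g$ along rapidly oscillating
perturbations. Here we borrow from the theory of operating functions \cite{K} and
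from de Leeuw's restriction of multipliers to subgroups \cite{dL}.

Section~\ref{s:bessel} represents Bessel vectors by operators.
Section~\ref{s:algebras} exhibits two classes of algebras of such operators, and
Section~\ref{s:spectrum} derives the positive results from them.
Section~\ref{s:counter} contains the counterexamples and completes the proofs of
Theorems~\ref{t:main}--\ref{t:linear}. Theorem~\ref{t:irrational} is proved in
Section~\ref{s:irrational}. In the appendix we answer the question on Janssen's
representation that was left open in \cite{LPV}.

\section{Bessel vectors and operators}\label{s:bessel}

Throughout, $n=2d$, the weight $m$ is regular, $V=M^{p,q}_m(\R^d)$, and
$X=\ell^{p,q}_m(\Z^d\times\Z^d)$, where the inner $\ell^p$-norm refers to the
first variable. Iterating the definition of regularity gives $C,\rho>0$ such
that, for $t\ge1$,
\begin{equation}\label{e:reg}
  m(z)\le Ct^\rho m(w)
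  \qquad\text{whenever}\qquad
  t^{-1}\le\frac{1+|z_i|}{1+|w_i|}\le t\quad\text{for all }i .
\end{equation}
In particular, $m(-z)\asymp m(z)$ and $m(z+w)\le C(1+|w|)^\rho m(z)$.

Let $\pi(x,\omega)f(y)=e^{2\pi i\omega\cdot(y-x)}f(y-x)$. For $z=(x,\omega)$ and
$w=(x',\omega')$ we have $\pi(z)\pi(w)=e^{2\pi i\omega\cdot x'}\pi(z+w)$, and we
put $\sigma(z,w)=\omega\cdot x'-x\cdot\omega'$. We fix a lattice $\La\subset\R^n$
and denote its adjoint lattice by
\[
  \Gamma=\{\mu\in\R^n:\sigma(\la,\mu)\in\Z\text{ for all }\la\in\La\}.
\]
For a sequence $c$ on $\Gamma$ define
\[
  c^\sharp(k)=\sum_{\mu\in\Gamma\cap(k+[0,1)^n)}|c_\mu|\quad(k\in\Z^n),
  \qquad \|c\|_{X(\Gamma)}=\|c^\sharp\|_X .
\]
If $p=q$, then $X(\Gamma)=\ell^p_m(\Gamma)$. If $\Gamma=D\Z^n$ with $D$ diagonal,
then $\|c\|_{X(\Gamma)}\asymp\|c(D\,\cdot)\|_X$.

We use three standard facts. First, for $\phi\in\calS(\R^d)$,
\begin{equation}\label{e:coorbit}
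  \big\|(\ip f{\pi(\mu)\phi})_{\mu\in\Gamma}\big\|_{X(\Gamma)}\lesssim\|f\|_V ,
  \qquad
  \Big\|\sum_{\mu\in\Gamma}c_\mu\pi(\mu)\phi\Big\|_V\lesssim\|c\|_{X(\Gamma)} ;
\end{equation}
see \cite{FG} and \cite[Chapter~12]{G}. Consequently, $L^2\subset V$ if and only
if $\ell^2\subset X$, and $V\subset M^1$ if and only if $X\subset\ell^1$. Second,
there are finitely many $\phi_i\in\calS$ such that
$(\pi(\mu)\phi_i)_{\mu\in\Gamma,\,i}$ is a Parseval frame for $L^2$; see
\cite{R,L}. Third, if $\La=\alpha\Z^d\times\beta\Z^d$ with $\alpha\beta<1$, then
$(\phi,\La)$ is a Parseval frame for some $\phi\in C_c^\infty$; see \cite{DGM}.

A function $g\in L^2$ is a \emph{Bessel vector} if the map
$C_gf=(\ip f{\pi(\la)g})_{\la\in\La}$ is bounded from $L^2$ to $\ell^2(\La)$.
Schwartz functions are Bessel vectors. Let $V_\La$ be the space of Bessel vectors
in $V$. For Bessel vectors $g,h$ put $S_{g,h}=C_h^*C_g$, so that $S=S_{g,g}$ is
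the frame operator. These operators belong to the algebra $\calM$ of bounded
operators on $L^2$ that commute with $\pi(\La)$. Elements of $\calM$ preserve
Bessel vectors, and
\begin{equation}\label{e:module}
  S_{T_1g,T_2h}=T_2S_{g,h}T_1^*,\qquad T_1,T_2\in\calM .
\end{equation}

We briefly recall the Fourier analysis of $\calM$. For $T\in\calM$, the function
$z\mapsto\Ad_zT=\pi(z)T\pi(z)^*$ is strongly continuous and $\La$-periodic. Its
mean over $\R^n/\La$ commutes with every $\pi(w)$, so it is a scalar $\tau(T)$.
With $\wh T(\mu)=\tau(\pi(\mu)^*T)$, its Fourier series is
\begin{equation}\label{e:series}
  \Ad_zT\sim\sum_{\mu\in\Gamma}\wh T(\mu)\,e^{2\pi i\sigma(z,\mu)}\pi(\mu).
\end{equation}
Parseval's identity for $z\mapsto(\Ad_zT)f$ gives
$\|T\|_2^2:=\tau(T^*T)=\sum_\mu|\wh T(\mu)|^2$. Since
$|\wh{T^*}(\mu)|=|\wh T(-\mu)|$, we have $\|T^*\|_2=\|T\|_2\le\|T\|$. It follows that
\begin{equation}\label{e:products}
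  \|T_1T_2\|_2\le\min\big\{\|T_1\|\,\|T_2\|_2,\ \|T_1\|_2\,\|T_2\|\big\},
  \qquad
  |\wh{T_1T_2}|\le|\wh{T_1}|*|\wh{T_2}| .
\end{equation}
The orthogonality relations for the short-time Fourier transform yield
$\tau(S_{g,h})=\Vol(\La)^{-1}\ip hg$. Hence, by \eqref{e:module},
\begin{equation}\label{e:janssen}
  \wh{S_{g,h}}(\mu)=\Vol(\La)^{-1}\ip h{\pi(\mu)g}.
\end{equation}
For $\phi,f\in\calS$ we have $\ip{T\phi}f=\Vol(\La)\tau(TS_{f,\phi})$. Expanding
$T$ with respect to $\|\cdot\|_2$ gives
\begin{equation}\label{e:action}
  T\phi=\sum_{\mu\in\Gamma}\wh T(\mu)\pi(\mu)\phi\quad\text{in }L^2,
  \qquad T\in\calM,\ \phi\in\calS .
\end{equation}

Finally, put $\|T\|_X=\|\wh T\|_{X(\Gamma)}$ and
\[
  \calM_X=\{T\in\calM:\|T\|_X<\infty\},\qquad \|T\|_{\calM_X}=\|T\|+\|T\|_X .
\]
This is a Banach space which is closed under adjoints. It contains the identity
and $S_{\phi,\psi}$ for all $\phi,\psi\in\calS$.

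\begin{lem}\label{l:dictionary}
\begin{enumerate}
\item[(a)] $\|T\phi\|_V\lesssim\|T\|_X$ for $T\in\calM$ and fixed $\phi\in\calS$.
\item[(b)] Every $f\in V_\La$ can be written as $f=\sum_iT_i\phi_i$ with
$T_i\in\calM_X$, $\|T_i\|\lesssim\|C_f\|$, and $\|T_i\|_X\lesssim\|f\|_V$.
\item[(c)] If $\phi\in\calS$ and $(\phi,\La)$ is a Parseval frame, then
$(T\phi,\La)$ has frame operator $TT^*$, and $\|T\phi\|_V\asymp\|T\|_X$ for all
$T\in\calM$, infinite values being allowed.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{e:coorbit} and \eqref{e:action}. For (b), take
$T_i=\Vol(\La)S_{\phi_i,f}$. Then $\wh{T_i}(\mu)=\ip f{\pi(\mu)\phi_i}$, so that
\eqref{e:coorbit} and \eqref{e:action} apply. In (c), Equation~\eqref{e:module}
gives $S_{T\phi,T\phi}=TT^*$ and $S_{\phi,T\phi}=T$. Thus
$\wh T(\mu)=\Vol(\La)^{-1}\ip{T\phi}{\pi(\mu)\phi}$, and we use \eqref{e:coorbit}
again.
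\end{proof}

\section{Two classes of spectral algebras}\label{s:algebras}

If $\calM_X$ is closed under multiplication, then it is a Banach algebra under an
equivalent norm, by the closed graph theorem and the uniform boundedness
principle. We call $\calM_X$ \emph{spectral} if, in addition,
\[
  r(T):=\lim_{k\to\infty}\|T^k\|_{\calM_X}^{1/k}\le\|T\|,\qquad T\in\calM_X .
\]
The last condition follows from any estimate of the form
\begin{equation}\label{e:brandenburg}
  \|T^2\|_{\calM_X}\le C\|T\|^\vartheta\|T\|_{\calM_X}^{2-\vartheta},
  \qquad 0<\vartheta\le1 .
\end{equation}
Indeed, applying it to $T^k$ and taking $k$-th roots gives
$r(T)^2\le\|T\|^\vartheta r(T)^{2-\vartheta}$.

\begin{prop}\label{p:hilbert}
Let $p=q=2$, $m\ge1$, and $m(z+w)\le C(m(z)+m(w))$. Then
\begin{equation}\label{e:moser}
  \|T_1T_2\|_X\le C\big(\|T_1\|_X\|T_2\|+\|T_1\|\,\|T_2\|_X\big),
  \qquad T_1,T_2\in\calM_X .
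\end{equation}
In particular, $\calM_X$ is spectral for every lattice.
\end{prop}

\begin{proof}
For $t\ge m(0)$ define
\[
  R_i=1+\sup\{|z_i|:m(z)\le t\}\in[1,\infty],\qquad
  Q_t=\{z\in\R^n:|z_i|\le R_i\text{ for all }i\}.
\]
We claim that $m\le C_1t$ on $4Q_t$, with $C_1$ independent of $t$. Let $u\in\R$
with $|u|\le4R_i$. Choose $z$ with $m(z)\le t$ and $|u|\le\ell:=8(1+|z_i|)$. Let
$z^+$ arise from $z$ by changing the $i$-th coordinate to $2\ell+u$, and let $z^-$
arise from $-z$ by changing it to $-2\ell$. Then $m(z^\pm)\lesssim t$ by
\eqref{e:reg}. Hence $m(u\mathbf e_i)=m(z^++z^-)\lesssim t$, where $\mathbf e_i$
is the $i$-th unit vector. Adding up the coordinates proves the claim.

Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and
put $\chi_t(\mu)=\prod_i\chi(\mu_i/R_i)$, where $\mu_i/\infty=0$. We can write
$\chi_t(\mu)=\int e^{2\pi i\sigma(z,\mu)}\,d\eta_t(z)$ with a measure of total
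variation at most $\|\wh\chi\|_{L^1}^n$. By \eqref{e:series}, the operator
$P_tT=\int\Ad_zT\,d\eta_t(z)\in\calM$ satisfies
\[
  \wh{P_tT}=\chi_t\wh T,\qquad \|P_tT\|\lesssim\|T\|,\qquad
  \|T-P_tT\|_2\le E_t(T):=\|\wh T\cdot1_{\{m>t\}}\|_{\ell^2}.
\]
The coefficients of $(P_tT_1)(P_tT_2)$ are supported in $4Q_t$, and
\[
  T_1T_2-(P_tT_1)(P_tT_2)=(T_1-P_tT_1)T_2+(P_tT_1)(T_2-P_tT_2).
\]
Therefore \eqref{e:products} implies
\[
  E_{C_1t}(T_1T_2)\lesssim E_t(T_1)\|T_2\|+\|T_1\|E_t(T_2),\qquad t\ge m(0).
\]
For $t<m(0)$ we use $E_{C_1t}(T_1T_2)\le\|T_1\|_2\|T_2\|\lesssim\|T_1\|_X\|T_2\|$.
Since $\int_0^\infty E_t(T)^2\,2t\,dt=\|\wh T\|_{\ell^2_m}^2$, integration gives
\eqref{e:moser}. This implies \eqref{e:brandenburg} with $\vartheta=1$.
\end{proof}

For the second class we need Wiener's lemma for twisted convolution, due to
Gr\"ochenig and Leinert (\cite{GL} and \cite[Theorem~1]{GL2}): the twisted
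convolution algebra $\ell^1(\Z^n)$ is inverse-closed in the $C^*$-algebra generated
by its regular representation on $\ell^2(\Z^n)$. By \eqref{e:products}, the
operator corresponding to $T$ in this representation has norm at most $\|T\|$. Thus
\begin{equation}\label{e:wiener}
  \lim_{k\to\infty}\|\wh{T^k}\|_{\ell^1}^{1/k}\le\|T\|
  \qquad\text{if }\wh T\in\ell^1(\Gamma).
\end{equation}

\begin{prop}\label{p:convolution}
If $X$ is a subalgebra of the convolution algebra $\ell^1(\Z^n)$, then $\calM_X$
is spectral for every lattice.
\end{prop}

\begin{proof}
We first show that every nonnegative $c\in X$ has spectral radius at most
$\|c\|_{\ell^1}$ in $X$. The spectral radius is subadditive in the commutative
Banach algebra $X$, so we may assume that $c$ is supported in one closed orthant.
Let $k\ge n$ and let $z^1,\dots,z^k$ lie in this orthant. Choose a set $I$ of $n$
indices which contains, for each coordinate $i$, an index maximizing $|z^j_i|$.
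Then $z=\sum_jz^j$ and $w=\sum_{j\in I}z^j$ satisfy $|w_i|\le|z_i|\le k|w_i|$, so
that $m(z)\le Ck^\rho m(w)$. Summing over the possible sets $I$ yields
\[
  m\cdot c^{*k}\le Ck^\rho\tbinom kn\,(m\cdot c^{*n})*c^{*(k-n)} .
\]
By Young's inequality,
$\|c^{*k}\|_X\le Ck^{\rho+n}\|c^{*n}\|_X\|c\|_{\ell^1}^{k-n}$, which proves the
assertion.

For $T_1,\dots,T_k\in\calM_X$, Equation~\eqref{e:products} gives
\[
  \big((T_1\cdots T_k)^\wedge\big)^\sharp
  \le1_{\{0,\dots,k-1\}^n}*\wh{T_1}^\sharp*\dots*\wh{T_k}^\sharp .
\]
Convolution with the first factor has norm at most $Ck^{n+\rho}$ on $X$. Hence
$\calM_X$ is an algebra and $r(T)\le\|\wh T\|_{\ell^1}$. Now
$r(T)=r(T^k)^{1/k}\le\|\wh{T^k}\|_{\ell^1}^{1/k}$, and \eqref{e:wiener} finishes
the proof.
\end{proof}

\section{Spectrum and dual windows}\label{s:spectrum}

\begin{prop}\label{p:calculus}
Let $\calM_X$ be spectral, $g\in V_\La$, and $S=S_{g,g}$. If $F$ is holomorphic
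near the spectrum of $S$ on $L^2$, then $F(S)\in\calM_X$ and
$F(S)V_\La\subset V_\La$.
\end{prop}

\begin{proof}
Suppose that $T\in\calM_X$ is invertible on $L^2$. Then $R=I-T^*T/\|T\|^2$
satisfies $r(R)\le\|R\|<1$, so that
$T^{-1}=\|T\|^{-2}\sum_{k\ge0}R^kT^*\in\calM_X$. Thus spectra in $\calM_X$ agree
with spectra on $L^2$, and $\calM_X$ is closed under the holomorphic functional
calculus. Writing $g=\sum_iT_i\phi_i$ as in Lemma~\ref{l:dictionary}(b), we get
\begin{equation}\label{e:S}
  S=\sum_{i,j}T_jS_{\phi_i,\phi_j}T_i^*\in\calM_X ,
\end{equation}
whence $F(S)\in\calM_X$. If $f=\sum_iT_i'\phi_i\in V_\La$, then
$F(S)f=\sum_i(F(S)T_i')\phi_i\in V_\La$ by Lemma~\ref{l:dictionary}(a).
\end{proof}

\begin{cor}\label{c:dual}
Let $\calM_X$ be spectral and $g\in V$. If $(g,\La)$ is a frame, then
$S^\nu g\in V$ for all $\nu\in\R$. If it is a frame sequence, then its canonical
dual window $S^\dagger g$ lies in $V$.
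\end{cor}

\begin{proof}
For a frame take $F(\zeta)=\zeta^\nu$. For a frame sequence, the spectrum of $S$
lies in $\{0\}\cup[A,B]$ with $A>0$. As in \cite{LPV}, the pseudo-inverse
$S^\dagger$ is $F(S)$ with $F=0$ near $0$ and $F(\zeta)=1/\zeta$ near $[A,B]$.
\end{proof}

\begin{prop}\label{p:linear}
Under the assumptions of Proposition~\ref{p:hilbert}, let $g\in V$ and let
$(g,\La)$ be a frame with bounds $A,B$. Then $\|S^\nu g\|_V\le C(1+\|g\|_V)$ for
$\nu\in\R$, where $C$ depends only on $m,\La,A,B,\nu$.
\end{prop}

\begin{proof}
Splitting $R^k=R^{\lfloor k/2\rfloor}R^{\lceil k/2\rceil}$ in \eqref{e:moser}, we
obtain by induction that $\|R^k\|_X\le Ck^N\|R\|^{k-1}\|R\|_X$, with $C$ and $N$
independent of $R$ and $k$. Take $R=I-S/B$. Then $\|R\|\le1-A/B$, and
$\|R\|_X\lesssim1+\|g\|_V$ by \eqref{e:S} and \eqref{e:moser}. The series
$S^\nu=B^\nu\sum_k\binom\nu k(-R)^k$ now gives $\|S^\nu\|_X\lesssim1+\|g\|_V$.
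It remains to apply Lemma~\ref{l:dictionary} and \eqref{e:moser} to
$S^\nu g=\sum_iS^\nu T_i\phi_i$.
\end{proof}

Hua's identity provides a partial converse to Corollary~\ref{c:dual}.

\begin{lem}\label{l:hua}
Suppose that $(\phi,\La)$ is a Parseval frame for some $\phi\in\calS$ and that $V$
is hereditary on $\La$. Then
\[
  \|T_1T_2+T_2T_1\|_{\calM_X}\le C\|T_1\|_{\calM_X}\|T_2\|_{\calM_X},
  \qquad T_1,T_2\in\calM_X .
\]
\end{lem}

\begin{proof}
If $T\in\calM_X$ is invertible on $L^2$, then $(T\phi,\La)$ is a frame with dual
window $(T^*)^{-1}\phi$. Thus $T^{-1}\in\calM_X$ by Lemma~\ref{l:dictionary}(c).
If $T+I$ is invertible as well, then
\[
  T^2+T=\big(T^{-1}-(T+I)^{-1}\big)^{-1}\in\calM_X .
\]
Adding a large multiple of $I$ to an arbitrary element, we see that $\calM_X$ is
closed under squares. It is therefore closed under
$(T_1,T_2)\mapsto T_1T_2+T_2T_1$. This map is bounded by the closed graph theorem
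and the uniform boundedness principle.
\end{proof}

\section{Counterexamples on rational lattices}\label{s:counter}

In this section $\La=\alpha\Z^d\times\beta\Z^d$ with $\alpha\beta\in\Q\cap(0,1)$,
the system $(\phi,\La)$ is a Parseval frame with $\phi\in C_c^\infty$, and
$\nu\in\{-1,-\frac12\}$.

\subsection{Reduction to the torus}
We have $\Gamma=\beta^{-1}\Z^d\times\alpha^{-1}\Z^d$. Choose $L_0\in\N$ with
$L_0/(\alpha\beta)\in\N$. Then $k=(k_1,k_2)\mapsto\pi(L_0k_1/\beta,k_2/\alpha)$ is
a unitary representation of $\Z^n$. It induces a $*$-homomorphism $f\mapsto T_f$
from $C(\T^n)$ to $\calM$, where $\T=\R/\Z$ and the character
$e_k(y)=e^{2\pi ik\cdot y}$ is sent to the image of $k$. The coefficients of $T_f$
are the Fourier coefficients of $f$, placed on a rectangular sublattice of $\Gamma$.

Put $g_f=T_f\phi$ and $\|f\|_X=\|\wh f\,\|_X$. If $f$ has no zeros, then
Lemma~\ref{l:dictionary}(c) shows that $(g_f,\La)$ is a frame with bounds
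$\min|f|^2$ and $\max|f|^2$, and that
\begin{equation}\label{e:torus}
  \|g_f\|_V\asymp\|f\|_X,\qquad S^\nu g_f=g_{\Phi(f)},
  \qquad\text{where }\Phi(\zeta)=|\zeta|^{2\nu}\zeta .
\end{equation}
The derivative $G=\partial\Phi/\partial\bar\zeta$ is given by
$G(re^{i\theta})=\nu r^{2\nu}e^{2i\theta}$. It maps the disc
$D=\{|\zeta-1|<\frac12\}$ diffeomorphically onto an open set.

By \eqref{e:reg} we have $\|\bar f\|_X\le C_0\|f\|_X$ and, for smooth $h$,
\[
  \|hf\|_X\le\|h\|_\diamond\|f\|_X,
  \qquad\text{where }\|h\|_\diamond=C\sum_k(1+|k|)^\rho|\wh h(k)| .
\]
By the \emph{spectrum} of a function on $\T^n$ we mean the support of its Fourier
coefficients.

\subsection{Linearization}
Let $\psi_j\in C^\infty(\T^n)$ satisfy $|\psi_j|=1$ and $\|\psi_j\|_X\to\infty$.
On $C^\infty(\T^n)$ we define the seminorm
\[
  \|h\|_*=\limsup_{j\to\infty}\frac{\|h\psi_j\|_X}{\|\psi_j\|_X}.
\]
Then $\|1\|_*=1$ and $\|wh\|_*\le\|w\|_\diamond\|h\|_*$. We call a smooth function
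$f:\T^n\to D$ \emph{$K$-stable} if there are $r,\delta>0$ such that
$\|\Phi(f+u)\|_X\le Kr$ for all smooth $u$ with $\|u\|_X<r$ and $\|u\|_\infty<\delta$.

\begin{lem}\label{l:linearize}
If $f$ is $K$-stable, then $\|G(f)h\|_*\le C_0K\|h\|_*$ for all smooth $h$.
\end{lem}

\begin{proof}
Let $t>0$ satisfy $C_0t\|h\|_*<r$, and put $\eta_j=t/\|\psi_j\|_X$. For large $j$
and all $\theta$, the function $u=\eta_je^{-i\theta}\,\overline{h\psi_j}$ satisfies
$\|u\|_X<r$ and $\|u\|_\infty<\delta$. Hence
\[
  I_j=\frac1{2\pi}\int_0^{2\pi}
  \Phi\big(f+\eta_je^{-i\theta}\,\overline{h\psi_j}\big)e^{-i\theta}\,d\theta
\]
has norm $\|I_j\|_X\le Kr$. As $|\psi_j|=1$, we may absorb $\psi_j$ into $\theta$
at each point of $\T^n$. Taylor's formula then gives
\[
  I_j=\frac{\psi_j}{2\pi}\int_0^{2\pi}
  \Phi\big(f+\eta_je^{-i\theta}\bar h\big)e^{-i\theta}\,d\theta
  =\psi_j\big(\eta_jG(f)h+\eta_j^2w_j\big),
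\]
where $(w_j)$ is bounded in $C^\infty(\T^n)$. Since
$\eta_j^2\|w_j\psi_j\|_X\le t\eta_j\|w_j\|_\diamond\to0$, we obtain
$t\|G(f)h\|_*\le Kr$. Now take the supremum over the admissible values of $t$.
\end{proof}

The supply of test functions comes from a classical argument with random signs.

\begin{lem}\label{l:test}
If $\ell^2\not\subset X$, then for every $L\in\N$ there are smooth unimodular
functions with spectrum in $L\Z^n$ and arbitrarily large norm $\|\cdot\|_X$.
\end{lem}

\begin{proof}
Suppose that all such functions have norm at most $K$. A real trigonometric
polynomial $u$ with $\|u\|_\infty<1$ is the mean of $u\pm i\sqrt{1-u^2}$. Hence
$\|u\|_X\le2K\|u\|_\infty$ for all complex trigonometric polynomials with spectrum
in $L\Z^n$. Let $b$ be a finitely supported sequence on $L\Z^n$ in the unit ball
of $\ell^{p',q'}_{1/m}$. Testing against such $u$ gives
$\|\sum_k\pm b_ke_{-k}\|_{L^1}\le2K$ for all choices of signs, so that
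$\|b\|_{\ell^2}\lesssim K$ by Khintchine's inequality. By duality,
$\ell^2(L\Z^n)\subset X$. As $X$ is translation invariant, $\ell^2\subset X$, a
contradiction.
\end{proof}

Recall that for every power $M$ of $2$ there is a Rudin--Shapiro polynomial
$P_M(\zeta)=\sum_{j=0}^{M-1}\pm\zeta^j$ with $|P_M|\le\sqrt{2M}$ on the unit
circle \cite{Ru}.

\begin{lem}\label{l:rigid}
Let $\ell^2\not\subset X$, let $c,K>0$, and let $f_0$ be $K$-stable. Suppose that
for every $N\in\N$ and every trigonometric polynomial $P$ with $\|P\|_\infty\le c$
there is a $K$-stable $f$ such that $G(f)-G(f_0)=P$ on $N^{-1}\Z^n$. Then $p=q=2$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:test} we may choose $\psi_j$ with spectrum in $j!\,\Z^n$. Then
\begin{equation}\label{e:solid}
  |\wh h|\le|\wh{h'}|\quad\Longrightarrow\quad\|h\|_*\le\|h'\|_* .
\end{equation}
Indeed, for trigonometric polynomials and large $j$, each coefficient of $h\psi_j$
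is a single product $\wh h(k)\wh{\psi_j}(l)$. The general case follows by
truncation, because $\|\cdot\|_*\le\|\cdot\|_\diamond$.

Let $M$ be a power of $2$, and put $N=4M$, $\Omega=\{M,\dots,3M\}^n$, and
$k_0=(2M,\dots,2M)$. Regularity gives $m(l+k)\asymp m(l+k_0)$ for $l\in N\Z^n$ and
$k\in\Omega$. Thus, if $Q$ has spectrum in $\Omega$ and $U$ has spectrum in
$N\Z^n$, the mixed norm factorizes:
$\|QU\|_X\asymp\|\wh Q\|_{\ell^{p,q}}\|e_{k_0}U\|_X$. Replacing $U$ by $U\psi_j$,
we obtain
\begin{equation}\label{e:factor}
  \|QU\|_*\asymp\|\wh Q\|_{\ell^{p,q}}\|e_{k_0}U\|_* ,
\end{equation}
with constants depending only on $m$.

For $0<\delta\le1$ let $U_\delta=\sum_{l\in\Z^n}e^{-\delta|l|}e_{Nl}$. The
coefficients of $(e_{N\mathbf e_i}-1)U_\delta$ are dominated by those of
$2\delta U_\delta$. By Taylor's formula and a partition of unity, a smooth function
$w$ vanishing on $N^{-1}\Z^n$ has the form $\sum_i(e_{N\mathbf e_i}-1)w_i$ with
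smooth $w_i$. For such $w$, \eqref{e:solid} therefore gives
\begin{equation}\label{e:concentrate}
  \|wU_\delta\|_*\le C_w\,\delta\,\|U_\delta\|_* .
\end{equation}
Note also that
$1\le\|U_\delta\|_*\le\|e_{-k_0}\|_\diamond\|e_{k_0}U_\delta\|_*$.

Let $P,Q$ be trigonometric polynomials such that $\|P\|_\infty\le c$ and both $Q$
and $PQ$ have spectrum in $\Omega$. Choose $f$ as in the hypothesis.
Lemma~\ref{l:linearize}, together with \eqref{e:concentrate} for
$w=(G(f)-G(f_0)-P)Q$, shows that
\[
  \|PQU_\delta\|_*\le2C_0K\|QU_\delta\|_*+C_w\,\delta\,\|U_\delta\|_* .
\]
We insert \eqref{e:factor}, divide by $\|e_{k_0}U_\delta\|_*$, and let
$\delta\to0$. By homogeneity,
\[
  \|\wh{PQ}\|_{\ell^{p,q}}\le C\|P\|_\infty\|\wh Q\|_{\ell^{p,q}}
\]
whenever $Q$ and $PQ$ have spectrum in $\Omega$, and $C$ does not depend on $M$.

Let $R(y)=P_M(e^{2\pi iy_1})$. The choice $(P,Q)=(R,e_{k_0})$ gives
$M^{1/p}\le C\sqrt{2M}$. For $(P,Q)=(\bar R,e_{k_0}R)$ we have $\wh{PQ}(k_0)=M$,
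and so $M\le C\sqrt{2M}\,M^{1/p}$. Letting $M\to\infty$ yields $p=2$. The same
argument in the variable $y_n$ yields $q=2$.
\end{proof}

\subsection{The counterexamples}

\begin{prop}\label{p:counter}
Assume one of the following:
\begin{enumerate}
\item[(a)] $(p,q)\ne(2,2)$, $\ell^2\not\subset X$, and $X\not\subset\ell^1$;
\item[(b)] $p=q=2$ and $m=v_{a,b}$, where $ab\ne0$, $\max\{a,b\}>0$, and
$\min\{a,b\}\le d/2$.
\end{enumerate}
Then for every $\eps\in(0,\frac12)$ there is $f\in C(\T^n)$ with
$\|f-1\|_\infty+\|f-1\|_X<\eps$ such that $\|\Phi(f)\|_X=\infty$ for both values
of $\nu$.
\end{prop}

\begin{proof}
Let $\mathcal A\subset C(\T^n)$ be the completion of $C^\infty(\T^n)$ in the norm
$\|f\|_{\mathcal A}=\|f\|_\infty+\|f\|_X$, and let $\mathcal O$ be the open ball
of radius $\eps$ about $1$. By Fatou's lemma, the sets
$\{f\in\mathcal O:\|\Phi(f)\|_X\le k\}$, $k\in\N$, are closed in $\mathcal O$. In
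view of Baire's theorem it suffices to show that, for either $\nu$, none of them
contains a ball.

Suppose that one contains the ball of radius $2r$ about a function $f_0$, which we
may take to be smooth. Then every smooth $f$ with $\|f-f_0\|_{\mathcal A}<r$ is
$K$-stable with $K=k/r$. If $c>0$ is small, then for all smooth $P$ with
$\|P\|_\infty\le c$ the function
\[
  u_P=G^{-1}(G(f_0)+P)-f_0
\]
is well defined and smooth, and $\|u_P\|_\infty\le r/2$.

(a) Fix $N$ and $P$. Since $X$ is translation invariant and
$X\not\subset\ell^1$, no inequality $\|b\|_{\ell^1}\le C\|b\|_X$ holds for all
finitely supported sequences $b$ on $N\Z^n$. So there is a trigonometric polynomial
$W$ with spectrum in $N\Z^n$ and nonnegative coefficients of sum $1$ such that
$\|u_P\|_\diamond\|W\|_X<r/2$. We have $|W|\le1$, and $W=1$ on $N^{-1}\Z^n$. Hence
$f=f_0+Wu_P$ is $K$-stable and $G(f)-G(f_0)=P$ on $N^{-1}\Z^n$.
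Lemma~\ref{l:rigid} gives $p=q=2$, a contradiction.

(b) Write the points of $\T^n$ as $(y,y')\in\T^d\times\T^d$. Interchanging the two
variables if necessary, we have either $0<a\le d/2$ and $b>0$, or $a>0>b$. Take
$\psi_j=e^{2\pi ijy_1}$. Then $\|\cdot\|_*$ is the norm of
$L^2(\T^d;H^b(\T^d))$. If $f$ is $K$-stable, then by Lemma~\ref{l:linearize} and
duality, multiplication by $G(f)$ has norm at most $C_0K$ on $L^2(\T^d;H^{|b|})$.
Testing on functions of $y$ that concentrate at $0$ gives
\begin{equation}\label{e:slice}
  \|G(f)(0,\cdot)\|_{H^{|b|}}\le C_0K .
\end{equation}
Let $P=ce^{2\pi ily_1'}$ with $l\in\N$. We construct a $K$-stable $f$ with
$G(f)-G(f_0)=P$ on $\{y=0\}$.

If $0<a\le d/2$ and $b>0$, then $\ell^2_{v_a}(\Z^d)\not\subset\ell^1$. As in (a) we
find $W=W(y)$ with $|W|\le1=W(0)$ and $\|u_P\|_\diamond\|W\|_X<r/2$, and we take
$f=f_0+Wu_P$. If $b<0$, then
\[
  \|u_P\|_X\lesssim\max_{|\gamma|\le\lceil a\rceil}\|\partial_y^\gamma u_P\|_\infty
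  \lesssim c
\]
uniformly in $l$, because $P$ does not depend on $y$. After decreasing $c$
independently of $l$, we can take $f=f_0+u_P$.

In both cases, \eqref{e:slice} for $f$ and $f_0$ gives $c(1+l)^{|b|}\le2C_0K$ for
all $l$. This is impossible since $b\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (iii). The case $L^2\subset V$ is trivial. The weights $v_t$, $v_{t,0}$, and
$v_{0,t}$ with $t>0$ satisfy the assumptions of Proposition~\ref{p:hilbert}.
Suppose next that $V\subset M^1$, that is, $X\subset\ell^1$. If $m=v_s$, then
$s\ge0$, and $v_s(z+w)\lesssim v_s(z)+v_s(w)$ shows that $X$ is closed under
convolution. If $m=v_{a,b}$, then $\ell^p_{v_a}(\Z^d)$ and $\ell^q_{v_b}(\Z^d)$ lie
in $\ell^1$ and are algebras for the same reason. Hence so is
$X=\ell^q_{v_b}(\ell^p_{v_a})$, and Proposition~\ref{p:convolution} applies. In all
these cases Corollary~\ref{c:dual} gives (i) and (ii).

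If (iii) fails, then $\ell^2\not\subset X$ and $X\not\subset\ell^1$. Moreover, if
$p=q=2$, then necessarily $m=v_{a,b}$ with $a,b$ as in
Proposition~\ref{p:counter}(b). So Proposition~\ref{p:counter} applies, and by
\eqref{e:torus} the window $g_f$ has the properties stated at the end of the
theorem. In particular, (i) and (ii) fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Sufficiency follows from Proposition~\ref{p:convolution} and
Corollary~\ref{c:dual}. Conversely, let $V$ be hereditary and
$\ell^2\not\subset X$. Proposition~\ref{p:counter}(a) forces $X\subset\ell^1$. Thus
every element of $X$ is the coefficient sequence of some $f\in C(\T^n)$.
Lemma~\ref{l:hua}, applied to the commuting operators $T_f$, shows that $X$ is
closed under convolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Assume (ii). Then Proposition~\ref{p:linear} applies to the weight $1+m$. Since
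$\|g\|_{M^2_{1+m}}\asymp\|g\|_V+\|g\|_{L^2}$ and $\|g\|_{L^2}^2\le B$, we get (i).

Assume (i). By \eqref{e:torus} there is $K$ such that
\begin{equation}\label{e:tame}
  \|\Phi(f)\|_X\le K(1+\|f\|_X)\qquad\text{for all smooth }f:\T^n\to D .
\end{equation}
Every such $f$ is therefore $2K$-stable, with $r=1+\|f\|_X$. Lemma~\ref{l:rigid},
with $f_0=1$ and $f=G^{-1}(G(1)+P)$, gives $p=q=2$. Next, for $k,l\in\Z^n$ and
small $c>0$, a pointwise change of variables shows that
\[
  \frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
  \Phi\big(1+ce^{-i\theta}e_{-k}+ce^{-i\theta'}e_{-l}\big)
  e^{-i(\theta+\theta')}\,d\theta\,d\theta'=\gamma(c)\,e_{k+l},
\]
where $\gamma(c)=\nu(\nu-1)c^2+O(c^3)$ does not depend on $k,l$. Fix $c$ with
$\gamma(c)\ne0$. Then \eqref{e:tame} yields $m(k+l)\lesssim1+m(k)+m(l)$, and this
extends to $\R^n$ by regularity.
\end{proof}

\begin{rem}
For $p=q$, the proofs of Lemmas~\ref{l:linearize}--\ref{l:rigid} and of
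Proposition~\ref{p:counter}(a) are valid for every $n\ge1$. On an arbitrary lattice
we may use them with $n=1$ and the representation $k\mapsto\pi(\mu)^k$, where
$\mu\in\Gamma\setminus\{0\}$. This shows that $M^p$ with $1<p<2$ is not hereditary
on any lattice that admits a Parseval frame with Schwartz window.
\end{rem}

\section{Irrational lattices in the plane}\label{s:irrational}

We now prove Theorem~\ref{t:irrational}, so that $d=1$, $p=q$, and $m=v_s$.
Metaplectic operators preserve $M^p_{v_s}(\R)$, and $\La$ is the image of
$\alpha\Z\times\Z$, $\alpha=\Vol(\La)$, under a matrix of determinant one. We may
therefore assume that $\La=\alpha\Z\times\Z$. Then $\Gamma=\Z\times\theta\Z$, where
$\theta=1/\alpha$ also has irrationality exponent $\kappa_0$. The operators
$\pi_{k,l}=\pi(k,\theta l)$ satisfy
\begin{equation}\label{e:phase}
  \pi_{k,l}\pi_{k',l'}=e^{2\pi i\theta lk'}\pi_{k+k',l+l'} .
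\end{equation}
We say that $T$ has \emph{degree} at most $R$ if it is a linear combination of the
$\pi_{k,l}$ with $|k|,|l|\le R$. We write
$\|T\|_{p,t}=\|\wh T\|_{\ell^p_{v_t}(\Gamma)}$ and put
\[
  r=\min\{p,p'\}<2,\qquad s(\kappa)=\frac2{p'}-\frac2{\kappa r'} ,
\]
so that $s_*=s(\kappa_0)$. The first step is a variant of the large sieve inequality.

\begin{lem}\label{l:sieve}
Let $\kappa_0<\kappa<\infty$ and $R\in\N$. If $T$ has degree at most $R$, then
$\|T\|\le CR^{1-1/\kappa}\|T\|_2$.
\end{lem}

\begin{proof}
We have $\dist(j\theta,\Z)\ge cj^{1-\kappa}$ for $j\in\N$. Let $J$ be a set of $R$
consecutive integers and $I\subset\T$ an arc of length $1/(2R)$. We claim that
\begin{equation}\label{e:count}
  \#\{j\in J:j\theta\in I\}\le CR^{1-2/\kappa}.
\end{equation}
These integers correspond to the points of the unimodular lattice
$\{(j,j\theta-l):j,l\in\Z\}$ in a rectangle of area at most $\frac12$. A
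nondegenerate lattice triangle has area at least $\frac12$ and does not fit into
this rectangle. So the points are collinear, and they form an arithmetic
progression. If there are $K+1\ge2$ of them and the step is $(j_0,\eps_0)$ with
$j_0\ge1$, then $Kj_0\le R$ and $K|\eps_0|\le1/R$. Since
$|\eps_0|\ge cj_0^{1-\kappa}\ge c(K/R)^{\kappa-1}$, we get
$K^\kappa\le CR^{\kappa-2}$. This proves \eqref{e:count}.

Divide $\T$ into $2R$ arcs $I$ of equal length. For a trigonometric polynomial $a$
of degree at most $R$,
\[
  \sum_I\sup_I|a|^2\le2R\|a\|_{L^2}^2+2\|a\|_{L^2}\|a'\|_{L^2}\le CR\|a\|_{L^2}^2 .
\]
Together with \eqref{e:count}, this gives
$\sum_{j\in J}|a(\xi+j\theta)|^2\le CR^{2-2/\kappa}\|a\|_{L^2}^2$ for all $\xi$.

Now $Tf(x)=\sum_{|k|\le R}a_k(\theta(x-k))f(x-k)$, where the $a_k$ have degree at
most $R$ and $\sum_k\|a_k\|_{L^2}^2=\|T\|_2^2$. On each fibre $\ell^2(x+\Z)$, the
operator $T$ is a band matrix whose $j$-th column has the entries
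$a_k(\theta x+j\theta)$. Split the columns into blocks of $R$ consecutive ones.
Each block has Hilbert--Schmidt norm at most $CR^{1-1/\kappa}\|T\|_2$, and each row
meets at most four blocks. The lemma follows.
\end{proof}

\begin{prop}\label{p:above}
If $s>s_*$, then $\calM_X$ is spectral.
\end{prop}

\begin{proof}
If $s>2/p'$, then $X$ is a subalgebra of $\ell^1$ and
Proposition~\ref{p:convolution} applies. We may thus assume that $\kappa_0$ and $p$
are finite. Choose $\kappa>\kappa_0$ and $t$ with $s(\kappa)<t<s$.

Let $T_1$ have degree at most $R$. By Lemma~\ref{l:sieve}, the bilinear map
$(\wh{T_1},\wh{T_2})\mapsto\wh{T_1T_2}$ has norm at most $CR^{1-1/\kappa}$ on
$\ell^2\times\ell^2\to\ell^2$. It has norm at most $1$ on
$\ell^1\times\ell^1\to\ell^1$. Interpolation gives
\[
  \|T_1T_2\|_{r,0}\le CR^{(2/r')(1-1/\kappa)}\|T_1\|_{r,0}\|T_2\|_{r,0}.
\]
If $p>2$, we dualize the corresponding estimate for $T_1^*$ and use
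$\|T_1\|_{p',0}\le CR^{2/p'-2/p}\|T_1\|_{p,0}$. For both ranges of $p$ the result is
\[
  \|T_1T_2\|_{p,0}\le CR^{s(\kappa)}\|T_1\|_{p,0}\|T_2\|_{p,0}.
\]
Decomposing an arbitrary $T_1\in\calM_X$ dyadically, we obtain
$\|T_1T_2\|_{p,0}\lesssim\|T_1\|_{p,t}\|T_2\|_{p,0}$. Taking adjoints gives the
same bound for $T_2T_1$.

Let $T^{(R)}$ be the part of $T$ with coefficients in $\{|\mu|\le R\}$, and put
$E_R(T)=\|T-T^{(R)}\|_{p,0}$. From
$T_1T_2-T_1^{(R)}T_2^{(R)}=(T_1-T_1^{(R)})T_2+T_1^{(R)}(T_2-T_2^{(R)})$ we get
\[
  E_{2R}(T_1T_2)\lesssim E_R(T_1)\|T_2\|_{p,t}+\|T_1\|_{p,t}E_R(T_2).
\]
As $\|T\|_{p,s}^p\asymp\|T\|_{p,0}^p+\int_0^\infty E_R(T)^pR^{sp-1}\,dR$, it
follows that
\[
  \|T_1T_2\|_{p,s}\lesssim\|T_1\|_{p,s}\|T_2\|_{p,t}+\|T_1\|_{p,t}\|T_2\|_{p,s}.
\]
So $\calM_X$ is an algebra. Finally, $|\wh T|\le\|T\|$ and $p>1$ imply
$\|T\|_{p,-2}\lesssim\|T\|$. H\"older's inequality then gives
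$\|T\|_{p,t}\lesssim\|T\|_{p,s}^{1-\vartheta}\|T\|^\vartheta$ with
$\vartheta=(s-t)/(s+2)$, and \eqref{e:brandenburg} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:irrational}]
For $s>s_*$, combine Proposition~\ref{p:above} with Corollary~\ref{c:dual}. Let
$0<s<s_*$ and suppose that $V$ is hereditary on $\La$.

\emph{Step 1: a multiplier estimate.} Let $T$ and $Q$ have finite degree. For
$\mu\in\Gamma$, Lemma~\ref{l:hua} with $T_1=T$ and $T_2=Q\pi(\mu)$ gives
\[
  \|(TQ+Q\Ad_\mu T)\pi(\mu)\|_{p,s}
  \le C\|T\|_{\calM_X}\big(\|Q\|+\|Q\pi(\mu)\|_{p,s}\big).
\]
Since $\theta$ is irrational, every $z\in\R^2/\La$ is the limit of a sequence of
points $\mu\in\Gamma$ with $|\mu|\to\infty$. Dividing by $v_s(\mu)$, which tends to
infinity, we obtain
\[
  \|TQ+Q\Ad_zT\|_{p,0}\le C\|T\|_{\calM_X}\|Q\|_{p,0}.
\]
Averaging over $z$ turns $\Ad_zT$ into the scalar $\tau(T)$, and
$|\tau(T)|\le\|T\|$. Thus $\|TQ\|_{p,0}\le C\|T\|_{\calM_X}\|Q\|_{p,0}$. If $p>2$,
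we apply this to $T^*$ and dualize. In either case,
\begin{equation}\label{e:mult}
  \|TQ\|_{r,0}\le C\|T\|_{\calM_X}\|Q\|_{r,0}.
\end{equation}

\emph{Step 2: almost commuting shifts.} Choose $\kappa\in[2,\infty)$ such that
$s<s(\kappa)$ and $\dist(N\theta,\Z)\le N^{1-\kappa}$ for infinitely many $N$. If
$\kappa_0=2$, then $\kappa=2$ works by Dirichlet's theorem. For such $N$ put
$R=N^{\kappa/2}\ge N$ and
\[
  E=\{(Nk,l):k,l\in\Z,\ 0\le k\le R/N,\ 0\le l\le R/10\},\qquad
  Q=\sum_{(k,l)\in E}\pi_{k,l}.
\]
Then $|E|\asymp R^2/N$. For two elements of $E$, the phase in \eqref{e:phase} is
$e^{2\pi i\xi}$ with $|\xi|\le N^{1-\kappa}R^2/(10N)=\frac1{10}$, so its real part
exceeds $\frac12$. The coefficients of $Q^2$ therefore have $\ell^1$-norm at least
$|E|^2/2$. They are supported on at most $4|E|$ points, and hence
\[
  \|Q^2\|_{r,0}\gtrsim|E|^{1+1/r}=|E|\,\|Q\|_{r,0}.
\]
Let $M\in(N/2,N]$ be a power of $2$, and put $T=|E|^{-1}P_M(\pi_{1,0})Q$. The first
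indices occurring in $Q$ and $Q^2$ are multiples of $N$. Multiplication by
$P_M(\pi_{1,0})$ thus produces $M$ disjoint signed copies of their coefficients.
Consequently,
\[
  \|T\|\le\sqrt{2N},\qquad
  \|T\|_{p,s}\lesssim R^sN^{1/p}|E|^{-1/p'}\asymp NR^{s-2/p'},\qquad
  \|TQ\|_{r,0}\gtrsim N^{1/r}\|Q\|_{r,0}.
\]
Now \eqref{e:mult} yields
\[
  N^{1/r}\lesssim N^{1/2}+N^{1-\kappa(2/p'-s)/2}.
\]
Both exponents on the right are smaller than $1/r$, since $r<2$ and $s<s(\kappa)$.
This is a contradiction for large $N$.
\end{proof}

\appendix

\section{Conditional convergence of Janssen's representation}

It is shown in \cite{LPV} that, for a Bessel vector $g\in\HH^1(\R)$ and
$\La=\Z^2$, Janssen's representation of the frame operator need not converge
unconditionally in the strong operator topology. Whether it converges
conditionally in this topology is left open there. The case $d=1$ of the next
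proposition gives an affirmative answer. The proof adapts Fej\'er's argument for
functions with finite Dirichlet integral.

\begin{prop}
Let $\La\subset\R^{2d}$ be a lattice and let $g\in\HH^d(\R^d)$ be a Bessel vector.
Enumerate $\Gamma=\{\mu_1,\mu_2,\dots\}$ so that $|\mu_j|$ is nondecreasing. Then
\[
  S_N=\Vol(\La)^{-1}\sum_{j=1}^N\ip g{\pi(\mu_j)g}\,\pi(\mu_j)
\]
converges to $S=S_{g,g}$ in the strong operator topology.
\end{prop}

\begin{proof}
By \eqref{e:janssen}, $S_N=\sum_{j\le N}\wh S(\mu_j)\pi(\mu_j)$.
Propositions~\ref{p:hilbert} and~\ref{p:calculus} show that
$\wh S\in\ell^2_{v_d}(\Gamma)$. Let $\chi$ be smooth and supported in
$\{|z|\le2\}$, with $0\le\chi\le1$ and $\chi=1$ on $\{|z|\le1\}$. Let $N$ be so
large that $R=|\mu_N|\ge1$. As in the proof of Proposition~\ref{p:hilbert}, the
operator $S'$ with coefficients $\chi(\mu/R)\wh S(\mu)$ satisfies
$\|S'\|\le C\|S\|$. The coefficients of $S_N-S'$ are dominated by $|\wh S|$ and
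supported in $\{R\le|\mu|\le2R\}$, a set of $O(R^{2d})$ lattice points. By the
Cauchy--Schwarz inequality,
\[
  \|S_N-S'\|\le\sum_{R\le|\mu|\le2R}|\wh S(\mu)|\le C\|\wh S\|_{\ell^2_{v_d}} .
\]
Thus $\sup_N\|S_N\|<\infty$. Since $S_Nf\to Sf$ for $f\in\calS$ by
\eqref{e:action}, the convergence extends to all $f\in L^2$.
\end{proof}

\end{document}
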